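# The sutured monopole contact invariant is integral and independent of genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin and Sivek's contact invariant is defined up to a unit of a Novikov ring, and is known to be independent of the genus of the closure only when that genus is large. We remove the genus restriction and reduce the ambiguity to a sign. In every contact closure, the Kronheimer–Mrowka class equals $\pm t^a(t-t^{-1})$ times one integral class. We also show that sutured monopole homology over $\mathbb Z$ is natural up to sign across all genera, which answers a question of Baldwin and Sivek.

## 1. Introduction

Let $k$ be $\mathbb Z$ or $\mathbb F_2$, and let $\mathcal R$ be the Novikov ring of series $\sum_{a\in\mathbb R}c_at^a$ over $k$. Its units are the series with lowest coefficient $\pm1$. We write $x\doteq y$ for equality up to a unit of $\mathcal R$, and $x\sim y$ for equality up to a factor $\pm t^a$.

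A marked closure $D=(Y,R,\eta)$ of a balanced sutured manifold $(M,\Gamma)$ consists of a closed 3-manifold $Y\supset M$, a surface $R\subset Y$ of genus at least two, and a nonseparating curve $\eta\subset R$, constructed as in [BS16, §2.2]. Every genus above some minimum occurs. A closure determines an untwisted $k$-module $SHM(D)$ and a twisted $\mathcal R$-module $\underline{SHM}(D)$ [KM10].

### Previous results

* Baldwin and Sivek [BS15] constructed isomorphisms $\Psi_{D,D'}:\underline{SHM}(D)\to\underline{SHM}(D')$, well defined and transitive up to units. For the untwisted groups they proved naturality only within each fixed genus. In [BS15, §1.4] they ask whether the untwisted theory is natural across genera, and whether the units can be removed.
* For a contact structure $\xi$ with dividing set $\Gamma$, they defined marked contact closures $(D,\bar\xi)$ and classes $\psi(D,\bar\xi)\in\underline{SHM}(-D)$. Their main result [BS16, Theorems 1.1 and 1.2] is that
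$$\Psi_{-D,-D'}\,\psi(D,\bar\xi)\doteq\psi(D',\bar\xi')\tag{1}$$
if the two genera are equal, or if both exceed a bound depending on $\xi$.
* Li [Li20] proved that torus excision joining closures of two sutured manifolds preserves contact classes up to a unit, for auxiliary surfaces of large genus. He also constructed gluing maps, well defined up to units [Li21].
* In characteristic two, [BS21] gives an isomorphism with $SFH\otimes\mathcal R$ matching $\psi$ with the Honda–Kazez–Matić class. It uses a closure of large genus and is not shown to be natural.

### New results

**Theorem A.** For every marked closure there is a canonical isomorphism
$$\Theta_D:\underline{SHM}(D)\to SHM(D)\otimes_k\mathcal R .$$
For any two marked closures $D,D'$ of $(M,\Gamma)$, of any genera, there is an isomorphism $\Phi_{D,D'}:SHM(D)\to SHM(D')$, unique up to sign, such that
$$\Theta_{D'}\Psi_{D,D'}\Theta_D^{-1}\doteq\Phi_{D,D'}\otimes1 .$$
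These isomorphisms are transitive, and compatible with diffeomorphisms of sutured manifolds, up to sign.

Write $SHM(M,\Gamma;k)$ for the resulting system of $k$-modules. Theorem A answers the question about untwisted naturality. For monopole homology it also removes the units entirely in characteristic two. Over $\mathbb Z$ a sign remains, which we do not try to remove.

**Theorem B.** Every sutured contact manifold $(M,\Gamma,\xi)$ has a class $\mathbf c(\xi)\in SHM(-M,-\Gamma;k)$, unique up to sign, such that every marked contact closure, of every genus, satisfies
$$\Theta_{-D}\,\psi(D,\bar\xi)\ \sim\ (t-t^{-1})\,\mathbf c(\xi).$$
In particular, (1) holds with no restriction on the genera.

**Corollary C.**

1. The contact handle maps of [BS16], and hence the gluing maps obtained by composing them, are unit multiples of maps defined over $k$. These maps are unique up to sign and preserve $\mathbf c$ up to sign.
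2. In characteristic two, the mapping class group of $(M,\Gamma)$ acts on the twisted theory through a finite group, and $\psi$ takes only finitely many values on $(M,\Gamma)$.

The proof of Theorem A shows that the genus-changing map is $t-t^{-1}$ times an integral isomorphism. For Theorem B, the difficulty is that a closure of small genus need not come from a partial open book. We instead form a second closure, of a neighborhood of the splicing torus. This second closure fibers over the circle, which reduces the problem to a module of rank one.

## 2. Conventions and quoted results

### Floer homology

Each component of each 3-manifold whose Floer homology we use carries a specified surface $R$ of genus at least two. We use only the *extremal* spin$^c$ structures, those with $\langle c_1,R\rangle=2g(R)-2$. There are then no reducibles, and cobordisms may have disconnected ends [KM10, §2].

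Write $HM(Y)$ for this part of the Floer homology over $k$. Write $HM(Y;\eta)$ for the version with the local system of fiber $\mathcal R$ defined by a 1-cycle $\eta$. Thus $SHM(D)=HM(Y)$ and $\underline{SHM}(D)=HM(Y;\eta)$. For characteristic two, see [Si, §2.2].

A cobordism $X$ with a relative 2-chain $\nu$ induces maps $HM(X)$ and $HM(X;\nu)$. Their sign is fixed by a homology orientation, that is, an orientation of $H^1(X)\oplus I^+(X)\oplus H^1(Y_{\rm out})$ over $\mathbb R$. Here $I^+$ is a maximal positive subspace for the intersection form. We often write $f$ for $f\otimes1$.

**(F1)** For a closed surface $S\subset X$,
$$HM(X;S)=\sum_{\mathfrak s}t^{\langle c_1(\mathfrak s),S\rangle}HM(X,\mathfrak s).$$
If $HM(X,\mathfrak s)\ne0$, then every closed connected surface $C\subset X$ with $g(C)\geq 1$ and $C^2\ge0$ satisfies $|\langle c_1(\mathfrak s),C\rangle|+C^2\le2g(C)-2$. This is the adjunction inequality, obtained by blowing up and stretching the neck [KM07, §§39–40].

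**(F2)** If $\eta$ is homologous to a cycle on $R$, then $HM(Y;\eta)\cong HM(Y)\otimes\mathcal R$ abstractly. If $R$ is a fiber of a fibration $Y\to S^1$, then $HM(Y)\cong k$ [KM10, Corollary 3.4 and Lemma 4.7].

A *Lefschetz handle* on a closure is a 2-handle attached along a nonseparating curve in a level $R\times\{s\}$, with framing $-1$ relative to that level. The marking lies in $R=R\times\{0\}$.

**(F3)** ([BS15]; see also [BS16, §4.1].) A Lefschetz handle induces an isomorphism on untwisted groups, and also on twisted groups if $s\ne0$. For closures of equal genus, $\Psi_{D,D'}$ is a composite of such maps with $s\neq 0$, their inverses, and a map induced by a diffeomorphism.

We need one instance of the independence of $\Psi$ from choices. Let $F_0$ be a subsurface of the auxiliary surface $F$ over which the closing map is the identity, so that $F_0\times S^1\subset Y$. If a curve $a\subset F_0$ misses $\eta$, then the twist $\tau_a\times\mathrm{id}$ is an allowed diffeomorphism in the construction of $\Psi_{D,D}$, with no handles. It therefore acts on $HM(Y;\eta)$ as a unit.

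Call $D$ *standard* if there is such an $F_0$ which is a one-holed torus containing $\eta$. Standard closures exist in every allowed genus. Choose an annulus $A\subset F_0$ with coordinates $(p,q)\in[-\epsilon,\epsilon]\times\mathbb R/\mathbb Z$ that meets $\eta$ in the arc $q=0$. Let $\theta\in\mathbb R/\mathbb Z$ be the circle coordinate, with $R$ at $\theta=0$. The torus $T=\{p=0\}$ meets $\eta$ once.

Let $Q=\Sigma_2\times S^1$, where $\Sigma_2$ is closed of genus two. It is a standard closure of the ball, with marking $\eta_Q$ and annulus $A_Q$. Put $\Sigma=\Sigma_2\setminus\operatorname{int}A_Q$. The *splicing cobordism*
$$W:Y\sqcup Q\to Y^+$$
is obtained from $(Y\sqcup Q)\times[0,1]$ by attaching $A\times S^1\times[0,1]$ along $A\times S^1$ and $A_Q\times S^1$. Thus $Y^+$ is $Y$ with $A\times S^1$ replaced by $\Sigma\times S^1$. It is a marked closure $D^+$ of genus one greater. There is a pair of pants $\nu\subset\{\theta=0\}$ from $\eta\sqcup\eta_Q$ to the new marking $\eta^+$.

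**(F4)** For any generator $e$ of $HM(Q;\eta_Q)\cong\mathcal R$, the isomorphism $\Psi_{D,D^+}$ is represented by $x\mapsto HM(W;\nu)(x\otimes e)$ ([BS15]; see also [BS16, §4.2]).

### Contact geometry

Contact closures are as in [BS16, §3]. The contact structure on $F\times[-1,1]$ is vertically invariant. Its negative region is a neighborhood of an arc configuration, which is a nonseparating curve $c$ together with arcs joining $c$ to $\partial F$. The marking is dual to $c$.

The closing map is understood to preserve the orientation of $c$. This convention is explicit in [Si, §3.1], and is used in [BS16, §4.1], where changes of closing map are factored into twists missing the dividing set.

If the Euler class of $\xi$ evaluates to $\chi(R)$ on $R$, as it does for contact closures, then the Kronheimer–Mrowka class $\psi(Y)$ lies in $HM(-Y;-\eta)$.

**(C1)** A Weinstein cobordism $V$ from $Y_-$ to $Y_+$, viewed as a cobordism $V^\dagger:-Y_+\to-Y_-$, sends $\psi(Y_+)$ to $\psi(Y_-)$ up to a unit of the coefficient ring. This holds with untwisted or local coefficients ([HT]; [BS16, §2.3]). We apply it over the group ring $k[\mathbb R]$, whose units are $\pm t^a$, and extend scalars to get
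$$HM(V^\dagger;\nu)\psi(Y_+)\sim\psi(Y_-).$$

**(C2)** For contact closures of equal genus, the handle cobordisms in (F3) can be taken to be of the form $V^\dagger$, and the diffeomorphism to be a contactomorphism [BS16, §4.1].

**(C3)** The tight product sutured manifold $H(\Pi)=\Pi\times[-1,1]$ has $S^1$-invariant contact closures $(\Pi\cup F)\times S^1$. These are also contact closures of the Darboux ball. For every marked contact closure $P$ of the ball, $\psi(P)$ generates $HM(-P;-\eta)\cong\mathcal R$. The untwisted contact class of the $S^1$-invariant closures vanishes. See [BS16, §3.4], which uses [NW] and [We].

**(C4)** A contact closure of $N\cup(\text{contact 1-handle})$ is also a contact closure of $N$. Contact $(+1)$-surgery on a push-off of the attaching curve, in a collar of $\partial N$, turns a contact closure of $N$ into one of $N\cup(\text{contact 2-handle})$ [BS16, §§4.2.2–4.2.3].

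**(C5)** Every sutured contact manifold is some $H(\Pi)$ with contact 2-handles attached. Suppose $N$ has convex boundary and connected complement in a closed contact manifold $Y$. Then $Y$ minus a Darboux ball is obtained from $N$ by attaching contact 1-handles and then contact 2-handles. These statements follow from [HKM, Theorem 1.1], applied in the second case to $Y\setminus\operatorname{int}N$.

The sharp form of (C1), with $\sim$ rather than $\doteq$, is needed only to identify the scalar in Theorem B.

## 3. A canonical lattice

**Lemma 3.1.** Let $f,f':G\to G'$ be maps of finitely generated $k$-modules. If $f\otimes1\doteq f'\otimes1$, then $f=\pm f'$. If $f\otimes1$ is an isomorphism, so is $f$.

*Proof.* Elements of $G'\otimes\mathcal R$ are series with coefficients in $G'$. For the first claim, compare lowest terms, using that a unit has lowest coefficient $\pm1$. For the second, note that $f\otimes1$ acts coefficient by coefficient. ∎

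**Lemma 3.2.** Suppose a cobordism $X$ contains a sphere $S$ and a torus $T$ of square zero that meet transversely in one point.

1. If $S^2=-2$, then $HM(X;S)=HM(X)\otimes1$.
2. If $S^2=-3$, then $HM(X;S)=tf_++t^{-1}f_-$, where $f_\pm$ are defined over $k$ and $f_++f_-=HM(X)$.

*Proof.* Let $S^2=-n$ with $n\in\{2,3\}$, and suppose $HM(X,\mathfrak s)\neq0$. By (F1), $\langle c_1(\mathfrak s),T\rangle=0$.

Orient $T$ so that $S\cdot T=1$, and resolve the union of $S$ with $n-1$ parallel copies of $T$. The result has genus $n-1$ and square $n-2$. So (F1) gives $|\langle c_1(\mathfrak s),S\rangle|\le n-2$. Since $\langle c_1(\mathfrak s),S\rangle\equiv n\pmod2$, both claims follow. ∎

Let $D=(Y,R,\eta)$ be a marked closure. Attach a Lefschetz handle along $\eta$ itself, giving a cobordism $Y\to Y_\uparrow$. In it $\eta$ bounds the core disk. We obtain an untwisted map and a map twisted by that disk:
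$$U:HM(Y)\to HM(Y_\uparrow),\qquad U_\eta:HM(Y;\eta)\to HM(Y_\uparrow)\otimes\mathcal R .$$
By (F3), $U$ is an isomorphism. Define
$$\Theta_D=U^{-1}U_\eta .$$
We use the same homology orientation in both factors, so $\Theta_D$ has no sign ambiguity. It commutes with diffeomorphisms of triples $(Y,R,\eta)$.

Similarly, let $Y_\downarrow$ be the result of $(+1)$-surgery on $\eta$. There is a Lefschetz handle cobordism $Y_\downarrow\to Y$ in which $\eta$ bounds the cocore. It gives an isomorphism $L:HM(Y_\downarrow)\to HM(Y)$ and a map $L_\eta:HM(Y_\downarrow)\otimes\mathcal R\to HM(Y;\eta)$. Both disks have self-intersection $-1$ relative to the framing given by $R$.

**Proposition 3.3.**

1. Let $X$ be a cobordism between marked closures $D,D'$, possibly of different sutured manifolds, which is a product near $R$. Then
$$\Theta_{D'}\,HM(X;\eta\times[0,1])=HM(X)\,\Theta_D .$$
2. $\Theta_D$ is an isomorphism. If $D$ is standard, then $\Theta_D^{-1}=L_\eta L^{-1}$.

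*Proof.* (1) The handle along $\eta$ can be attached before or after $X$. Let $X_\uparrow:Y_\uparrow\to Y'_\uparrow$ be the induced cobordism. The composition law gives
$$U'_\eta\,HM(X;\eta\times[0,1])=\pm HM(X_\uparrow)U_\eta,\qquad U'\,HM(X)=\pm HM(X_\uparrow)U,$$
with the same sign. Eliminating $HM(X_\uparrow)$ proves (1).

(2) Suppose first that $D$ is standard. In the composite $Y_\downarrow\to Y\to Y_\uparrow$, the two disks form a $(-2)$-sphere meeting $T$ once. Lemma 3.2 gives $U_\eta L_\eta=UL$, that is, $\Theta_DL_\eta=L$.

Hence $\Theta_D$ is onto. By (F2), its source and target are isomorphic finitely generated modules. A surjective endomorphism of a finitely generated module over a commutative ring is injective, so $\Theta_D$ is an isomorphism.

A general closure is related to a standard one of the same genus by the operations in (F3). These induce isomorphisms on both twisted and untwisted groups, so (1) finishes the proof. ∎

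By (F3) and Proposition 3.3, Theorem A holds for closures of equal genus. In that case $\Phi_{D,D'}$ is the composite defining $\Psi_{D,D'}$, taken with untwisted coefficients. With (C1) and (C2) we also get
$$\Theta_{-D'}\psi(D',\bar\xi')\sim\Phi_{-D,-D'}\Theta_{-D}\psi(D,\bar\xi)\qquad\text{if }g(D)=g(D').\tag{2}$$

## 4. The splicing map

**Lemma 4.1.** Let $F_0\times S^1\subset Y$ be as in (F3), where $F_0$ has one boundary component and genus $h\in\{1,2\}$. Suppose a diffeomorphism $f$ of $F_0$ is the identity near $\partial F_0$ and acts as $-1$ on $H_1(F_0)$. Then $f\times\mathrm{id}$ acts as the identity on $HM(Y)$, and with determinant $1$ on $H_1(Y;\mathbb R)$. The same holds for $Q$, with $\Sigma_2$ in place of $F_0$.

*Proof.* Let $a\subset F_0$ be nonseparating, and choose a marking disjoint from it. By (F3), $\tau_a\times\mathrm{id}$ acts on the twisted group as a unit. By naturality of $\Theta$ and Lemma 3.1, it acts on $HM(Y)$ as $\pm1$. For $Q$ this is immediate from $HM(Q)\cong k$.

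Nonseparating twists generate the mapping class group and are all conjugate. So either the action is trivial, or each such twist acts as $-1$. In the second case the action factors through the sign character of $Sp(2h,\mathbb F_2)$. Indeed, this group is $S_3$ or $S_6$, and twists map to transpositions. Since $f$ is trivial in $Sp(2h,\mathbb F_2)$, it acts as the identity in both cases.

Finally, $\tau_a\times\mathrm{id}$ acts on $H_1$ by $x\mapsto x\pm(x\cdot[a\times S^1])[a]$, which is unipotent. ∎

From now on, take $e$ in (F4) to be $\Theta_Q^{-1}$ of a generator of $HM(Q)$.

**Proposition 4.2.** For a standard closure $D$, there is an isomorphism $J:HM(Y)\to HM(Y^+)$ such that
$$\Theta_{D^+}HM(W;\nu)(x\otimes e)=(t-t^{-1})\,J\,\Theta_D(x).$$

*Proof.* Put $E=\Theta_{D^+}\,HM(W;\nu)\,(\Theta_D^{-1}\otimes\Theta_Q^{-1})$.

*Step 1: $E$ has two terms.* Let $X$ be the composite
$$Y_\downarrow\sqcup Q_\downarrow\to Y\sqcup Q\xrightarrow{\,W\,}Y^+\to Y^+_\uparrow .$$
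The three handle disks cap off $\nu$ to a sphere $S$. By Proposition 3.3(2), $E$ is $HM(X;S)$ composed on both sides with isomorphisms defined over $k$.

The normal field $\partial_\theta$ extends the three surface framings over $\nu$, so $S^2=-3$. The torus $T\subset Y$ meets $S$ once. Lemma 3.2 gives
$$E=tE_++t^{-1}E_-$$
with $E_\pm$ defined over $k$. Reversing all three markings replaces $S$ by $-S$. The corresponding map is therefore $\bar E=t^{-1}E_++tE_-$.

*Step 2: a symmetry.* Choose a diffeomorphism of $F_0$ that is the identity near $\partial F_0$ and is the elliptic involution near $A\cup\eta$. It reverses $\eta$ and acts on $A$ by $(p,q)\mapsto(-p,-q)$. On $\Sigma_2$, take a hyperelliptic involution acting in the same way on $A_Q\cup\eta_Q$.

Take the products of these maps with $\mathrm{id}_{S^1}$, and extend over $A\times S^1\times[0,1]$ by the same formula. This gives an orientation-preserving diffeomorphism $\iota$ of $W$ with $\iota(\nu)=-\nu$.

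On $Y^+$, the map $\iota$ comes from a diffeomorphism of the genus-two surface $(F_0\setminus A)\cup\Sigma$. It reverses $\eta^+$, a boundary curve of $A$, and a dual pair of curves in the handle of $\Sigma$. So it acts as $-1$ on the first homology of that surface. Lemma 4.1 therefore applies on all three ends.

*Step 3: $\iota$ reverses the homology orientation.* We have $W\simeq Y\cup_TQ$, and $H_1(T)$ injects into $H_1(Q)$. By Mayer–Vietoris, $H_2(W)$ is generated by boundary classes, so $I^+(W)=0$. We also get an exact sequence of real vector spaces
$$0\to H_1(T)\to H_1(Y)\oplus H_1(Q)\to H_1(W)\to0 .$$
On $T$ we have $\iota(q,\theta)=(-q,\theta)$, which has determinant $-1$. The determinant on $H_1$ of each end is $1$. So the determinant on $H_1(W)$ is $-1$, and $\iota$ reverses the homology orientation.

*Step 4: conclusion.* The diffeomorphism $\iota$ reverses $\nu$, reverses the homology orientation, and acts as the identity on the three untwisted groups. Naturality of $\Theta$ and of cobordism maps gives $\bar E=-E$. Thus $E_-=-E_+$ and $E=(t-t^{-1})E_+$.

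By (F4), $E$ is an isomorphism, and $t-t^{-1}$ is a unit. So $J=E_+$ is an isomorphism by Lemma 3.1. ∎

*Proof of Theorem A.* Every $\Psi_{D,D'}$ is a composite of equal-genus maps, splicing maps of standard closures, and inverses of these. By Propositions 3.3 and 4.2, each factor is conjugated by $\Theta$ to a unit multiple of an isomorphism over $k$. This proves that $\Phi_{D,D'}$ exists.

Uniqueness and transitivity up to sign follow from Lemma 3.1 and the corresponding properties of $\Psi$. A diffeomorphism of sutured manifolds acts by changing the embedding of $M$ while keeping $(Y,R,\eta)$ fixed [BS16, §2.2]. This does not change $\Theta$, so compatibility with diffeomorphisms also follows from Lemma 3.1. ∎

## 5. The Darboux ball

**Lemma 5.1.** For every marked contact closure $P$ of the ball, $\Theta\,\psi(P)\sim(t-t^{-1})x$, where $x$ generates $HM(-P)\cong k$.

*Proof.* By (2), we may assume that $P=R\times S^1$ is $S^1$-invariant. Legendrian realize a copy of $\eta$ in a nearby fiber. It meets the dividing set twice, so its contact framing is $-1$ relative to the fiber.

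Attach a Weinstein handle along this copy, giving $V:P\to P'$. In $V$ the marking bounds a disk $\delta$ of relative self-intersection $-2$. By (C1),
$$\psi(P)\sim HM(V^\dagger;\delta)(\psi'\otimes1),$$
where $\psi'$ is the untwisted contact class of $P'$.

Follow $V^\dagger$ by the Lefschetz handle on $-P$ that defines $\Theta$. Its core caps $\delta$ to a $(-3)$-sphere meeting the torus $c\times S^1$ once. Lemma 3.2 gives
$$\Theta\psi(P)\sim tx_++t^{-1}x_-,\qquad x_++x_-=HM(V^\dagger)\psi' ,$$
with $x_\pm\in HM(-P)$.

By (C1), $x_++x_-$ is the untwisted contact class of $P$ up to sign, and this vanishes by (C3). Hence $\Theta\psi(P)\sim(t-t^{-1})x_+$. Since $\psi(P)$ is a generator, so is $x_+$. ∎

## 6. Splicing and the contact class

As in [NW] and [Li20], we splice contact structures along pre-Lagrangian tori.

**Lemma 6.1.** In every allowed genus, $(M,\Gamma,\xi)$ has a standard marked contact closure with $\bar\xi=\ker(d\theta+p\,dq)$ near $T$.

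*Proof.* Choose $c\subset F_0\setminus A$ parallel to the core of $A$ and meeting $\eta$ once. Choose the arcs of the configuration to miss $A$ and to cross $\partial F_0$ once each. Write the invariant contact form on $F\times[-1,1]$ as $u\,ds+\beta$, with $u>0$ on $A$.

Near the core of $A$, choose coordinates with $d(\beta/u)=dp\wedge dq$, in which the core is $p=0$ and $\eta$ is $q=0$. The form $p\,dq-\beta/u$ is closed there. Since the core is nonseparating, this form extends to a closed 1-form $\gamma$ supported in the interior of $F$.

The form $u(ds+\gamma)+\beta$ is contact, because locally it is the pullback of the old form by a vertical shear. It has the same dividing set, and it equals $u(ds+p\,dq)$ near the core. Use it to form the contact preclosure.

The dividing sets on the two boundary components agree over $F_0$. Outside $F_0$ they consist of boundary-parallel arcs with matching endpoints. So we may close up by a map which is the identity over $F_0$, applying flexibility only away from $A$ [BS16, §2.4]. Rescaling $\theta$ and $p$ gives the stated form. ∎

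Fix such a closure $Y$. Choose an integer $n$ so large that the model is valid on $|p|\le2/n$, and shrink $A$ to $\{|p|\le1/(2n)\}$.

Let $\Delta$ be a pair of disks. For $B\in\{A,\Sigma,\Delta\}$, fix a 1-form $\lambda_B$ on $B$ with $d\lambda_B>0$ that equals $p\,dq$ near $\partial B=\partial A$. Take $\lambda_A=p\,dq$, and take the standard radial form on each disk of $\Delta$. A suitable $\lambda_\Sigma$ exists because both boundary integrals are positive.

For any contact manifold $N$ containing the model $A\times S^1$, let $N_B$ be the result of replacing it by
$$\big(B\times S^1,\ \ker(d\theta+\lambda_B)\big).$$
This replacement is vertically invariant and takes place in the positive regions of $F$ and $R$. Hence $Y_\Sigma=Y^+$ is again a marked contact closure of $(M,\Gamma,\xi)$. Write $\eta_A=\eta$ and $\eta_\Sigma=\eta^+$.

Let $w:HM(-Y;-\eta)\to HM(-Y^+;-\eta^+)$ be the splicing map for the oppositely oriented closures, with $e$ normalized as in Section 4.

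**Proposition 6.2.** $w\,\psi(Y)\sim(t-t^{-1})\,\psi(Y^+)$.

*Proof.* Let $Y^*$ be a closure of the Darboux ball as in Lemma 6.1, with marking $\eta^*$ and splicing map $w^*$. We take $n$ large enough for both $Y$ and $Y^*$. We will show that $w$ and $w^*$ multiply contact classes by the same scalar.

*Step 1: a common piece of $Y$ and $Y^*$.* The tori $p=\pm1/n$ are foliated by closed Legendrian curves, each winding once in the $\theta$ direction. Perturb each torus slightly to be convex, with two dividing curves parallel to these leaves. Let $Z\supset A\times S^1$ be the region between the perturbed tori. It lies in both $Y$ and $Y^*$, with connected complement in each.

Approximate the arc $\eta\setminus Z$ by a Legendrian arc with ends on the dividing set, and attach its neighborhood to $Z$ as a contact 1-handle. After an isotopy fixed on $A\times S^1$, the curve $\eta$ lies in the interior of this union. Such a change of cycle commutes with splicing and preserves contact classes up to $\sim$.

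By (C5), we can attach further 1-handles to obtain $N^1\subset Y$ such that $Y$ minus a ball is $N^1$ with contact 2-handles attached.

Extend the inclusion $Z\subset Y^*$ to a contact embedding of $N^1$, by sending the 1-handles to neighborhoods of disjoint Legendrian arcs. Choose the first arc so that $\eta$ goes to a curve homotopic to $\eta^*$, by a homotopy supported outside $A\times S^1$. By (C5) again, there is $N^2=N^1\cup(\text{1-handles})$ such that $Y^*$ minus a ball is $N^2$ with contact 2-handles attached.

*Step 2: a second closure.* Each component of $Z_\Delta$ is a tight solid torus with two longitudinal dividing curves. It is therefore $H(\text{annulus})$ [Ho]. It follows that $N^2_\Delta=H(\Pi)$, where $\Pi$ is obtained from two annuli by attaching bands.

Let $\widehat Y_\Delta=\widehat R\times S^1$, with $\widehat R=\Pi\cup\widehat F$, be an $S^1$-invariant contact closure of $H(\Pi)$. Choose its marking $\zeta$ in $\widehat F$. For $B=A,\Sigma$, replace $\Delta\times S^1$ by $B\times S^1$ to obtain a contact closure $\widehat Y_B$ of $N^2_B$. By (C4), it is also a contact closure of $N_B^1$. We give it the local system of the cycle $\eta_B+\zeta$.

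By (C4), contact $(+1)$-surgeries in a collar of $\partial N^1$ turn $\widehat Y_A$ into a contact closure of $Y$ minus a ball. Such a closure has the form $Y\#P$, where $P$ is a contact closure of the ball with marking $\zeta$.

Reverse these surgeries, and precede them by the Weinstein 1-handle that forms the connected sum. This gives a Weinstein cobordism from $Y\sqcup P$ to $\widehat Y_A$. Its handles miss $A\times S^1$, $\eta$, and the marked surface of $P$. We can therefore attach the same handles after replacing $A$ by $\Sigma$.

The same construction applies to $N^2\subset Y^*$. For $B=A,\Sigma$ we obtain Weinstein cobordisms
$$V_B:Y_B\sqcup P\to\widehat Y_B,\qquad V_B^*:Y_B^*\sqcup P^*\to\widehat Y_B .$$

*Step 3: $\widehat Y_B$ fibers over the circle.* Let $\ell_1,\ell_2\subset\Pi$ be the cores of the two annuli. Up to smooth isotopy inside $H(\Pi)$, the set $\Delta\times S^1$ is a tubular neighborhood of $\ell_1\cup\ell_2$, placed in one level of $\widehat R\times S^1$. Orient these curves by $\theta$.

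The complement $\widehat R\setminus(\ell_1\cup\ell_2)$ is connected. So there is a map $\varphi:\widehat R\to S^1$ restricting to a diffeomorphism of degree one on each $\ell_j$. Let $\sigma$ be the circle coordinate of $\widehat R\times S^1$. Then
$$\pi=\sigma+\varphi$$
is a fibration of $\widehat Y_\Delta$ with $\ell_1,\ell_2$ as sections.

By uniqueness of tubular neighborhoods, we may isotope $\pi$ so that it equals $\theta$ near $\Delta\times S^1$. It then extends by $\theta$ over $B\times S^1$. Thus $\widehat Y_B$ fibers, with fiber
$$C_B\cong(\widehat R\setminus\text{two disks})\cup B .$$

Changing $\varphi$ only on $\widehat F$ changes its degree on $\zeta$ by any desired integer. We use this to arrange that $(\eta_B+\zeta)\cdot C_B=0$. This number is the same for $B=A$ and $B=\Sigma$, since $\theta$ is constant on the part of $\eta_B$ in $B\times S^1$.

By the Wang sequence, $\eta_B+\zeta$ is now homologous to a cycle on the fiber. Let $\widehat H_B$ be the twisted Floer group of $-\widehat Y_B$ in the spin$^c$ structures extremal for $-C_B$. By (F2),
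$$\widehat H_B\cong\mathcal R .$$

*Step 4: $\psi(\widehat Y_B)$ lies in $\widehat H_B$.* We must show that the Euler class of the contact structure evaluates to $\chi(C_B)$ on $C_B$.

For $B=\Delta$, the contact structure is $S^1$-invariant, so its Euler class is pulled back from $\widehat R$. The fiber $C_\Delta$ is isotopic to the graph of $-\varphi$. The evaluation is therefore $\chi(\widehat R)=\chi(C_\Delta)$.

Over $B\times S^1$, projection along $\partial_\theta$ identifies the contact planes with $TB$ as oriented bundles. Near the boundary this identification is the same for all $B$. So the difference between the two Euler numbers is a relative Euler number on $C_B\setminus B$, and does not depend on $B$. It vanishes for $\Delta$, and hence for all $B$.

*Step 5: comparison.* By (C3), $\psi(P)$ is a basis of the twisted group of $-P$. Define $v_B:\widehat H_B\to HM(-Y_B;-\eta_B)$ by requiring that the map of $V_B^\dagger$ send $x$ to $v_B(x)\otimes\psi(P)$. Define $v_B^*$ likewise. By (C1),
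$$v_B\,\psi(\widehat Y_B)\sim\psi(Y_B),\qquad v_B^*\,\psi(\widehat Y_B)\sim\psi(Y^*_B).\tag{3}$$

Splicing along $A\times S^1\subset\widehat Y_A$ gives a map $\widehat w:\widehat H_A\to\widehat H_\Sigma$. The splice and the Weinstein handles are attached in disjoint regions, so they can be attached in either order.

In the splicing cobordisms we have $[C_\Sigma]=[C_A]+[\Sigma_2]$ and $[R^+]=[R]+[\Sigma_2]$, and Euler characteristics add in the same way. Hence a spin$^c$ structure that is extremal on the ends of the composite is extremal on the intermediate manifolds, in either order. The composition law gives
$$v_\Sigma\,\widehat w=\pm w\,v_A,\qquad v^*_\Sigma\,\widehat w=\pm w^*v_A^* .\tag{4}$$

By (3) and (C3), $v_\Sigma^*$ sends $\psi(\widehat Y_\Sigma)$ to a generator of a free module of rank one. Since $\widehat H_\Sigma\cong\mathcal R$, the class $\psi(\widehat Y_\Sigma)$ is itself a generator. So there is $\kappa\in\mathcal R$ with
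$$\widehat w\,\psi(\widehat Y_A)=\kappa\,\psi(\widehat Y_\Sigma).$$
Apply $v_\Sigma$ and $v_\Sigma^*$ to this equation. By (3) and (4),
$$w\,\psi(Y)\sim\kappa\,\psi(Y^+),\qquad w^*\psi(Y^*)\sim\kappa\,\psi(Y^*_\Sigma).$$

Finally, apply $\Theta$ to the second relation. Proposition 4.2 and Lemma 5.1 give $(t-t^{-1})^2\sim\kappa\,(t-t^{-1})$. Thus $\kappa\sim t-t^{-1}$, and the first relation is the proposition. ∎

## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* By (C5), write $M$ as some $H(\Pi)$ with contact 2-handles attached. Let $P$ be an $S^1$-invariant contact closure of $H(\Pi)$. By (C4), there is a contact closure $(D_0,\bar\xi_0)$ of $M$ and a Weinstein cobordism $V$ from it to $P$ which is a product near $R$.

By (C1), Proposition 3.3(1) and Lemma 5.1,
$$\Theta_{-D_0}\psi(D_0,\bar\xi_0)\sim(t-t^{-1})\,HM(V^\dagger)(x),$$
where $x$ generates $HM(-P)$. Define $\mathbf c(\xi)=HM(V^\dagger)(x)\in SHM(-D_0)$, and transport it to all other closures by $\Phi$. The formula of the theorem then holds for $D_0$.

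By (2), if the formula holds for one marked contact closure, it holds for all those of the same genus. For any allowed genus $g$, take the closures $Y$ and $Y^+$ of Section 6, of genera $g$ and $g+1$. Propositions 4.2 and 6.2 give
$$(t-t^{-1})\,J\,\Theta\psi(Y)=\Theta\,w\,\psi(Y)\sim(t-t^{-1})\,\Theta\psi(Y^+),$$
where $J=\pm\Phi_{-D,-D^+}$. Cancelling the unit $t-t^{-1}$ shows that the formula holds in genus $g$ if and only if it holds in genus $g+1$. It therefore holds in every genus.

Uniqueness up to sign follows from Lemma 3.1. Relation (1) follows from the formula and Theorem A. ∎

*Proof of Corollary C.* (1) Each handle map in [BS16, §4.2] is a composite of identity maps on closures and maps of cobordisms that are products near $R$. By Proposition 3.3(1) and Theorem A, it is conjugated by $\Theta$ to a unit multiple of a map over $k$.

That map is unique up to sign by Lemma 3.1. In particular, composites that agree up to a unit give maps over $k$ that agree up to sign. The twisted handle maps preserve $\psi$ up to a unit [BS16, Corollary 1.6]. By Theorem B and Lemma 3.1, the maps over $k$ preserve $\mathbf c$ up to sign.

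(2) For $k=\mathbb F_2$, the module $SHM(\pm M,\pm\Gamma;k)$ is a finite set. By Theorem A, the mapping class group action on the twisted theory is induced by its action on this module. By Theorem B, $\psi$ is determined by the element $\mathbf c(\xi)$. ∎
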